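# Warping the fixed points: a short proof of the Dybalski–Tanimoto theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski and Tanimoto proved that warped convolution multiplies the massless scattering operator of any two-dimensional Borchers triple by $e^{i\kappa M^2}$. They deduced that deformed chiral nets are interacting and asymptotically complete. We give a short proof of both results in full generality. The idea is to deform only operators fixed by a lightlike translation. These operators create scattering states exactly, so the large-time limit never has to be interchanged with the oscillatory integral that defines the deformation. The proof uses no modular theory.

## 1. The theorem

**Borchers triples.** On $\mathbb R^2$ write $xy=x^0y^0-x^1y^1$, and put
$$\mathcal W=\{x:x^1\ge|x^0|\},\qquad V_+=\{p:p^0\ge|p^1|\},\qquad n_\pm=(1,\pm1).$$
A *Borchers triple* $(\mathcal R,U,\Omega)$ on a Hilbert space $\mathcal H$ consists of:

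- a strongly continuous unitary representation $U(x)=e^{i(Hx^0-Px^1)}=\int e^{ipx}\,dE(p)$ of $\mathbb R^2$ with $\operatorname{sp}U\subset V_+$;
- a von Neumann algebra $\mathcal R$ with $\alpha_x(\mathcal R)\subset\mathcal R$ for $x\in\mathcal W$, where $\alpha_x=\operatorname{Ad}U(x)$;
- a $U$-invariant unit vector $\Omega$ that is cyclic and separating for $\mathcal R$.

As in [DT], we assume that every invariant vector is a multiple of $\Omega$. Let $M^2=H^2-P^2$. The spaces of right- and left-moving *waves* are $\mathcal H_\pm=\ker(H\mp P)$, that is, the vectors fixed by $U(\mathbb Rn_\pm)$. Their projections $E_\pm$ commute, and $E_+E_-$ projects onto $\mathbb C\Omega$.

**Scattering** [Bu, DT]. Fix $0<\delta<1$ and an even function $0\le h\in C_c^\infty(\mathbb R)$ of integral one. For $F\in B(\mathcal H)$ put
$$F_\pm(T)=\int h(s)\,\alpha_{(T+|T|^\delta s)n_\pm}(F)\,ds .$$
The *wave operators* are the isometries $\Gamma^{\rm out},\Gamma^{\rm in}:\mathcal H_+\otimes\mathcal H_-\to\mathcal H$ such that, for $F\in\mathcal R$ and $G\in\mathcal R'$,
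$$\Gamma^{\rm out}(E_+F\Omega\otimes E_-G\Omega)=\lim_{T\to+\infty}F_+(T)G_-(T)\Omega,\tag{1}$$
$$\Gamma^{\rm in}(E_+G\Omega\otimes E_-F\Omega)=\lim_{T\to-\infty}G_+(T)F_-(T)\Omega.\tag{2}$$
They are unique by cyclicity, and their existence is proved in Lemma 2. In [DT], the vector $\Gamma^{\rm out}(\xi\otimes\eta)$ is written $\xi\overset{\rm out}{\times}\eta$, and likewise for "in".

Let $\mathcal H^{\rm out}$ and $\mathcal H^{\rm in}$ be their ranges. The *scattering operator* $S:\mathcal H^{\rm out}\to\mathcal H^{\rm in}$ is defined by $S\Gamma^{\rm out}=\Gamma^{\rm in}$. The triple is *asymptotically complete* if $\mathcal H^{\rm out}=\mathcal H^{\rm in}=\mathcal H$. It is *interacting* if $S$ is not a multiple of the identity.

**The deformation** [GL, BS, BLS]. Fix $\kappa>0$ and let $Q=\begin{pmatrix}0&\kappa\\ \kappa&0\end{pmatrix}$. Call an operator $F$ *smooth* if $x\mapsto\alpha_x(F)$ is smooth in norm. Its *warped convolution* is defined on $U$-smooth vectors $\psi$ by
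$$F_Q\psi=\lim_{\varepsilon\searrow0}\frac1{(2\pi)^2}\iint f(\varepsilon x,\varepsilon y)\,e^{-ixy}\,\alpha_{Qx}(F)U(y)\psi\,dx\,dy,\tag{3}$$
where $f$ is a Schwartz function with $f(0,0)=1$. Put $\mathcal R_Q=\{F_Q:F\in\mathcal R\text{ smooth}\}''$.

We quote one result, which says that the deformed theory is well defined. It is needed to state the theorem, is quoted in the same way in [DT], and says nothing about scattering.

> **Fact** [BLS, §§2–3]. The limit (3) exists, is independent of $f$, and extends to a bounded operator. The triple $(\mathcal R_Q,U,\Omega)$ is a Borchers triple.

The scattering data of the deformed triple carry a subscript $\kappa$. Its spaces $\mathcal H_\pm$ are unchanged, since $U$ is unchanged.

**Chiral triples.** A *local net on $\mathbb R$* assigns von Neumann algebras $\mathcal A(I)$ on a Hilbert space $\mathcal K$ to bounded open intervals $I$. The assignment preserves inclusions, and algebras of disjoint intervals commute. There is a self-adjoint $K\ge0$ with $e^{isK}\mathcal A(I)e^{-isK}=\mathcal A(I+s)$. Its kernel is spanned by a unit vector that is cyclic for every $\mathcal A(I)$. We assume $\dim\mathcal K>1$, which corresponds to the standing assumption $\mathcal H_\pm\neq\mathbb C\Omega$ of [DT].

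Two such nets $(\mathcal A_j,K_j,\Omega_j)$ define a *chiral triple* on $\mathcal K_1\otimes\mathcal K_2$ by
$$U(x)=e^{i(x^0-x^1)K_1/\sqrt2}\otimes e^{i(x^0+x^1)K_2/\sqrt2},\qquad\Omega=\Omega_1\otimes\Omega_2,$$
$$\mathcal R=\bigvee_{I_1\subset(-\infty,0),\ I_2\subset(0,\infty)}\mathcal A_1(I_1)\otimes\mathcal A_2(I_2).$$
This is a Borchers triple. In particular $\Omega$ is separating, because it is cyclic for $\mathcal A_1((0,1))\otimes\mathcal A_2((-1,0))\subset\mathcal R'$.

**Theorem** ([DT, Theorem 3.2 and Corollaries 3.3 and 4.3]).

**(a)** *For every Borchers triple,*
$$\Gamma^{\rm out}_\kappa=e^{-i\kappa M^2/2}\,\Gamma^{\rm out},\qquad\Gamma^{\rm in}_\kappa=e^{i\kappa M^2/2}\,\Gamma^{\rm in},\qquad S_\kappa=e^{i\kappa M^2}S .$$
*The spaces $\mathcal H^{\rm out}$ and $\mathcal H^{\rm in}$ are unchanged by the deformation.*

**(b)** *If a triple is asymptotically complete and non-interacting, and $\operatorname{sp}U=V_+$, then its deformation is asymptotically complete and interacting.*

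**(c)** *Every chiral triple satisfies the hypotheses of (b). Its deformation is therefore asymptotically complete and interacting for every $\kappa>0$.*

## 2. Previous work and what is new

The only proof of the full theorem that I know of is the original one [DT]. Its main analytic step interchanges the limit $T\to\infty$ in (1) with the limit $\varepsilon\to0$ in (3). This uses polynomial mollifiers, integration by parts, and convergence of derivatives of the asymptotic fields. Duell and Dybalski [DD] later adapted and generalized this oscillatory-integral method to massive particles.

For chiral nets, Tanimoto [T1], building on [DT], gave a direct construction of triples with this scattering operator and identified them with the deformed triples; see also [LST, BT]. That construction is a short route to the existence of interacting, asymptotically complete models. It works on $\mathcal H_+\otimes\mathcal H_-$, however, and does not give (a), where the initial triple may be interacting or incomplete.

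What is new here is the proof. It makes three simplifications.

1. **There is no interchange of limits.** We warp only operators fixed by a lightlike translation. Such an operator creates scattering states without a limit (Lemma 2), and so does its warped convolution (Lemma 3). The mollifier argument is not needed.
2. **There is no modular theory.** The original proof uses Tomita–Takesaki theory, Borchers' theorem [Bo], and the theorem of [BLS] that warping preserves the modular data. Here incoming and outgoing states are the two signs of one computation inside $\mathcal R$.
3. **There is no auxiliary triple.** For (c), [DT] construct an asymptotic Borchers triple, compute its scattering theory, compute the chiral asymptotic fields, and prove a unitary equivalence. Here those steps are replaced by the fact that $a\otimes1$ commutes with $1\otimes b$.

Several ingredients are borrowed, and all of them are proved below. The convergence argument in Lemma 1 and the isometry property in Lemma 2 go back to [Bu, DT]. The use of fixed-point algebras is suggested by Tanimoto's description of asymptotic fields as conditional expectations [T2], and by the twisted chiral generators of [T1, LST]. A version of the scalar integral in Lemma 3 also ends the computation in [DT]. The spectral argument in (c) is the classical one for commutator functions.

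## 3. Scattering states without limits

For a Borchers triple, define the von Neumann algebras
$$\mathcal R_\pm=\{A\in\mathcal R:\ \alpha_{tn_\pm}(A)=A\ \text{ for all }t\in\mathbb R\}.$$
Clearly $\mathcal R_\pm\Omega\subset\mathcal H_\pm$, and $\alpha_x(\mathcal R_\pm)\subset\mathcal R_\pm$ for $x\in\mathcal W$.

**Lemma 1.** *Let $F\in\mathcal R$. As $T\to\pm\infty$, the operators $F_\pm(T)$ converge strongly to some $A\in\mathcal R_\pm$ with $A\Omega=E_\pm F\Omega$. The vectors $A\Omega$ with $A\in\mathcal R_\pm$ smooth are dense in $\mathcal H_\pm$.*

*Proof.* For any bounded $X$ we have $X_\pm(T)\Omega=m_T(H\mp P)X\Omega$, where
$$m_T(\lambda)=e^{iT\lambda}\int h(s)\,e^{i|T|^\delta s\lambda}\,ds .$$
These functions are bounded by $1$ and tend pointwise to the indicator of $\{0\}$. Hence
$$X_\pm(T)\Omega\to E_\pm X\Omega\qquad(|T|\to\infty).\tag{4}$$

Since $tn_\pm\in\mathcal W$ for $\pm t\ge0$, we have $F_\pm(T)\in\mathcal R$ once $\pm T$ is large. By (4), these uniformly bounded operators converge on the dense set $\mathcal R'\Omega$. So they converge strongly to some $A\in\mathcal R$, and $A\Omega=E_\pm F\Omega$. For $\pm t\ge0$, the operator $\alpha_{tn_\pm}(A)-A$ lies in $\mathcal R$ and annihilates $\Omega$, so it is zero. Thus $A\in\mathcal R_\pm$.

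It follows that $\mathcal R_\pm\Omega=E_\pm\mathcal R\Omega$ is dense in $\mathcal H_\pm$. Finally, let $\varphi_k\in C_c^\infty(\mathbb R^2)$ be an approximate identity supported in $\mathcal W$. For $A\in\mathcal R_\pm$, the operators $A_k=\int\varphi_k(x)\alpha_x(A)\,dx$ are smooth elements of $\mathcal R_\pm$, and $A_k\Omega\to A\Omega$. ∎

**Lemma 2.** *The wave operators exist and intertwine $U\otimes U$ with $U$. For $A\in\mathcal R_+$, $B\in\mathcal R_-$, $\xi\in\mathcal H_+$ and $\eta\in\mathcal H_-$,*
$$\Gamma^{\rm out}(A\Omega\otimes\eta)=A\eta,\qquad\Gamma^{\rm in}(\xi\otimes B\Omega)=B\xi .\tag{5}$$

*Proof.* Let $C\in\mathcal R_+$ and $c=\langle\Omega,C\Omega\rangle$. Then $E_-C\Omega=E_-E_+C\Omega=c\,\Omega$. Since $\Omega$ is separating, Lemma 1 gives $C_-(T)\to c1$ as $T\to-\infty$. But $E_-C_-(T)E_-=E_-CE_-$ for every $T$, so $E_-CE_-=cE_-$. Taking $C=A_1^*A_2$ yields
$$\langle A_1\eta_1,A_2\eta_2\rangle=\langle A_1\Omega,A_2\Omega\rangle\langle\eta_1,\eta_2\rangle\qquad(A_j\in\mathcal R_+,\ \eta_j\in\mathcal H_-).$$
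The same holds with the signs exchanged. Therefore (5) defines two isometries on $\mathcal H_+\otimes\mathcal H_-$.

These isometries satisfy (1) and (2). In (1), $F_+(T)$ tends strongly to some $A\in\mathcal R_+$ with $A\Omega=E_+F\Omega$, and $G_-(T)\Omega\to E_-G\Omega$ by (4). So the limit is $AE_-G\Omega$, as required. In (2), we have $G_+(T)\in\mathcal R'$ for $T\ll0$, because $\alpha_{-x}(\mathcal R')\subset\mathcal R'$ for $x\in\mathcal W$. We may therefore swap the two factors and argue in the same way.

For $x\in\mathcal W$, the identity $U(x)A\eta=\alpha_x(A)U(x)\eta$ says that $U(x)\Gamma^{\rm out}=\Gamma^{\rm out}(U(x)\otimes U(x))$. Since $\mathcal W$ generates the group $\mathbb R^2$, this holds for all $x$. The same argument applies to $\Gamma^{\rm in}$. ∎

## 4. Warping a fixed point

**Lemma 3.** *Let $A\in\mathcal R_\pm$ be smooth. Then $A_Q\in(\mathcal R_Q)_\pm$, $A_Q\Omega=A\Omega$, and*
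$$A_Q\psi=e^{\mp i\kappa M^2/2}A\psi\qquad(\psi\in\mathcal H_\mp).\tag{6}$$

*Proof.* The operators $\alpha_{Qx}(A)U(y)$ in (3) commute with $U(\mathbb Rn_\pm)$. Hence so does $A_Q$, which is the first claim. The second claim is the case $\psi=\Omega$ of (6), since $M^2$ vanishes on $\mathcal H_\pm$. By continuity, it suffices to prove (6) for $U$-smooth $\psi\in\mathcal H_\mp$.

Split vectors of $\mathbb R^2$ as $x=x_++x_-$ with $x_\pm\in\mathbb Rn_\pm$. Then
$$Qx=\kappa(x_+-x_-),\qquad p\,x_\pm=p_\mp x,\qquad 2p_+p_-=p^2 .$$
Since $A$ is fixed by translations along $n_\pm$, and $\psi$ by translations along $n_\mp$,
$$\begin{aligned}\alpha_{Qx}(A)U(y)\psi&=U(\mp\kappa x_\mp)\,A\,U(y_\pm)\psi=U(y_\pm\mp\kappa x_\mp)\,A\psi\\&=\int e^{iux+ivy}\,dE(p)\,A\psi,\qquad u=\mp\kappa p_\pm,\quad v=p_\mp .\end{aligned}$$
By Fubini's theorem, (3) becomes $A_Q\psi=\lim_\varepsilon\int I_\varepsilon(p)\,dE(p)\,A\psi$, with the scalar function
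$$I_\varepsilon(p)=\frac1{(2\pi)^2}\iint f(\varepsilon x,\varepsilon y)\,e^{-i(x-v)y}\,e^{iux}\,dx\,dy .$$

Choose $f(x,y)=g(x)g(y)$, where $g(y)=\int\rho(z)e^{izy}dz$ and $\rho$ is a Schwartz probability density. By Fourier inversion,
$$\frac1{(2\pi)^2}\int g(\varepsilon y)\,e^{-i(x-v)y}\,dy=\varepsilon^{-2}\rho\big((x-v)/\varepsilon\big).$$
The substitution $x=v+\varepsilon z$ then gives
$$I_\varepsilon(p)=\int\rho(z)\,g(\varepsilon v+\varepsilon^2z)\,e^{iu(v+\varepsilon z)}\,dz .$$
Thus $|I_\varepsilon|\le1$, and $I_\varepsilon(p)\to e^{iuv}=e^{\mp i\kappa p^2/2}$ for every $p$. The spectral theorem yields (6). ∎

## 5. Proof of the theorem

**(a)** Put $D=e^{i\kappa M^2/2}$. Let $A\in\mathcal R_+$ and $B\in\mathcal R_-$ be smooth, and let $\xi\in\mathcal H_+$ and $\eta\in\mathcal H_-$. By Lemma 3, and by (5) applied to both triples,
$$\Gamma^{\rm out}_\kappa(A\Omega\otimes\eta)=\Gamma^{\rm out}_\kappa(A_Q\Omega\otimes\eta)=A_Q\eta=D^{-1}A\eta=D^{-1}\Gamma^{\rm out}(A\Omega\otimes\eta),$$
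$$\Gamma^{\rm in}_\kappa(\xi\otimes B\Omega)=\Gamma^{\rm in}_\kappa(\xi\otimes B_Q\Omega)=B_Q\xi=DB\xi=D\,\Gamma^{\rm in}(\xi\otimes B\Omega).$$
These tensors are total by Lemma 1, so $\Gamma_\kappa^{\rm out}=D^{-1}\Gamma^{\rm out}$ and $\Gamma_\kappa^{\rm in}=D\Gamma^{\rm in}$.

By Lemma 2, the spaces $\mathcal H^{\rm out}$ and $\mathcal H^{\rm in}$ reduce $U$, and $S$ intertwines the two restrictions of $U$. Hence $D$ maps each space onto itself, and $SD=DS$. So the scattering spaces are unchanged, and
$$S_\kappa=DSD=e^{i\kappa M^2}S .$$

**(b)** Asymptotic completeness follows from (a). If $\operatorname{sp}U=V_+$, then $\operatorname{sp}M^2=[0,\infty)$. If moreover $S$ is a scalar, the spectrum of $S_\kappa=e^{i\kappa M^2}S$ is the whole unit circle. So $S_\kappa$ is not a scalar.

**(c)** Let $a\in\mathcal A_1((-1,0))$ and $b\in\mathcal A_2((0,1))$. Then $A=a\otimes1\in\mathcal R_+$ and $B=1\otimes b\in\mathcal R_-$. By (5),
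$$\Gamma^{\rm out}(A\Omega\otimes B\Omega)=AB\Omega=a\Omega_1\otimes b\Omega_2=BA\Omega=\Gamma^{\rm in}(A\Omega\otimes B\Omega).$$
These vectors are total in $\mathcal H$. Hence the triple is asymptotically complete and $S=1$.

To obtain $\operatorname{sp}U=V_+$, it suffices by the formula for $U$ to show that $\operatorname{sp}K_j=[0,\infty)$ for $j=1,2$. Choose a self-adjoint $a\in\mathcal A_j((0,1))$ with $a\Omega_j\notin\mathbb C\Omega_j$. Let $\mu$ be the spectral measure of $K_j$ in the vector $a\Omega_j$, and let $\check\mu$ be its reflection about $0$. By locality,
$$\int e^{isk}\,d(\mu-\check\mu)(k)=\big\langle\Omega_j,[a,\,e^{isK_j}ae^{-isK_j}]\,\Omega_j\big\rangle=0\qquad(|s|\ge1).$$
Having a compactly supported Fourier transform, $\mu-\check\mu$ has a real-analytic density. On $(0,\infty)$ this measure equals $\mu$, and it is nonzero there because $a\Omega_j\notin\ker K_j$. The density therefore vanishes on no interval, and $\operatorname{supp}\mu=[0,\infty)$. ∎

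## 6. Two remarks on the formulation in [DT]

Neither remark is used in the proof.

**Incoming states.** In [DT], incoming states are introduced as $J\,\Gamma^{\rm out}(J\xi\otimes J\eta)$, where $J$ is the modular conjugation of $(\mathcal R,\Omega)$. As noted there, this agrees with the direct definition (2). Indeed, the relations $J\mathcal RJ=\mathcal R'$ and $JU(x)J=U(-x)$ [Bo] give $JE_\pm J=E_\pm$ and $JF_\pm(T)J=(JFJ)_\pm(-T)$. So applying $J$ turns (1) into (2).

**The asymptotic triple.** The unitary equivalence [DT, Theorem 4.2], which we bypassed, also follows. The asymptotic triple is $(\mathcal R^{\rm as},U\otimes U,\Omega\otimes\Omega)$ on $\mathcal H_+\otimes\mathcal H_-$. Here $\mathcal R^{\rm as}$ is generated by the operators $A|_{\mathcal H_+}\otimes B|_{\mathcal H_-}$, where $A$ and $B$ range over the limits in Lemma 1, that is, over $\mathcal R_+$ and $\mathcal R_-$.

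For a chiral triple, (c) shows that $\Gamma=\Gamma^{\rm out}=\Gamma^{\rm in}$ is unitary. By Lemma 2, it intertwines the translations, maps $\Omega\otimes\Omega$ to $\Omega$, and satisfies $\Gamma(A\otimes1)\Gamma^*=A$ and $\Gamma(1\otimes B)\Gamma^*=B$. Thus $\Gamma\mathcal R^{\rm as}\Gamma^*=\mathcal R_+\vee\mathcal R_-$. This algebra equals $\mathcal R$, since it contains the generators $a\otimes1$ and $1\otimes b$.
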